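\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\B{\mathcal B}
\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Col}{Col}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that bowtie-free graphs\\ have a Ramsey lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hubi\v cka and Ne\v set\v ril proved that the finite graphs with no bowtie as a
subgraph have a Ramsey lift in a finite relational language. We give a short
proof of this theorem, for the same lift. The Ramsey graph is written down
explicitly using words over three letters, and its partition property follows
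from one application of the Graham--Rothschild theorem. Neither the Partite
Construction nor the Ne\v set\v ril--R\"odl theorem is needed.
\end{abstract}

\section{Introduction}

Two triangles with exactly one common vertex form a \emph{bowtie}. Let $\B$ be
the class of finite graphs that have no bowtie as a subgraph, induced or not.
This class has served as a test case both in Ramsey theory and in model theory.
We recall what is needed from each side.

\subsection{Ramsey theory}

All our structures are finite and relational, and substructures are induced. A
\emph{copy} of $\str A$ in $\str B$ is a substructure of $\str B$ isomorphic to
$\str A$. The arrow $\str C\longrightarrow(\str B)^{\str A}_k$ means that
whenever the copies of $\str A$ in $\str C$ are coloured with $k$ colours, some
copy of $\str B$ has all its copies of $\str A$ in one colour. A class is
\emph{Ramsey} if for all its members $\str A,\str B$ and all $k\ge1$ it contains
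such a $\str C$.

The basic source of Ramsey classes is the Ne\v set\v ril--R\"odl
theorem~\cite{NR}, which covers ordered structures with forbidden clique-like
substructures. The basic method is the Partite Construction. See~\cite{HK} for a
survey of both.

\subsection{Model theory}

A \emph{lift} (or expansion) of a structure is obtained by adding relations, and
the original structure is then its \emph{shadow}. A lift of a class $\mathcal K$
is a class whose shadows are exactly the members of $\mathcal K$. It is
\emph{finite} if its language is finite.

Komj\'ath~\cite{Ko} found a universal countable bowtie-free graph, and Cherlin,
Shelah and Shi~\cite{CSS} explained its existence in terms of algebraic closure.
For us the closure has a concrete meaning. In the graphs of
Section~\ref{sec:structure} every vertex has a \emph{centre} of two or four
vertices, and two copies of such a graph that share a vertex must share its
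centre too, or else a bowtie appears. The Ne\v set\v ril--R\"odl theorem gives
no control of this kind.

\subsection{Statement of results}

We give a new proof of the main theorem of~\cite{HN18}.

\begin{thm}[Hubi\v cka and Ne\v set\v ril]\label{thm:intro}
There is a finite lift of $\B$ which is a Ramsey class.
\end{thm}

We prove it in its detailed form \cite[Theorem~7.1]{HN18}, which says that a
specific hereditary lift $\overline\B$ is Ramsey. This is
Theorem~\ref{thm:main} below.

The original proof describes the lift by forbidden substructures, contracts the
centres and applies the Ne\v set\v ril--R\"odl theorem. It then runs a Partite
Construction adapted to star forests, and completes the outcome to a member of
$\overline\B$. Later, Ramsey lifts of $\B$ were derived from general theorems on
structures with closures, in \cite[Section~4.4.2]{HN19} and by Evans, Hubi\v cka
and Ne\v set\v ril~\cite[Section~5.3]{EHN}. The latter is the simplest earlier
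proof we know. It is a short deduction from the Ramsey theorem for free
amalgamation classes with functions. That theorem is proved by a Partite
Construction on top of the Ramsey theorem for finite models~\cite{HN19}, which
in turn needs nested Partite Constructions.

The only result we quote is the Graham--Rothschild theorem on partitions of a
finite set. From it we obtain the Ramsey graph in one step, with no induction,
amalgamation or completion. Each vertex is coded by a word and is then named by
its own word together with the words of its centre. The names make the copies
overlap correctly, and the words exclude all unwanted triangles.

Both ingredients have precedents. Ramsey theorems for graphs are derived from
the Graham--Rothschild theorem in Pr\"omel's book \cite[Theorem~12.13]{Pr} and
by Ma\v sulovi\'c~\cite{Ma}. Our words are a variant of those used by Hubi\v cka
for triangle-free graphs \cite[Section~5.1]{Hu}, which draw on ideas of Sauer
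and Dobrinen. Gluing copies along closures of vertices is the method of
\cite[Section~4.3.1]{HN19} for structures with unary functions only. What we add
is that the two can be combined: Hubi\v cka's way of excluding triangles can be
applied just to the edges lying in no triangle, and it is unaffected by the
gluing.

Sections~\ref{sec:structure} and~\ref{sec:lift} set up the lift. Their notions
and facts come from~\cite{HN18}, and we include proofs of all that we use.
Section~\ref{sec:matrices} introduces the words, and Section~\ref{sec:final}
builds the Ramsey graph.

\section{Structure of bowtie-free graphs}\label{sec:structure}

A \emph{chimney} consists of an edge, its \emph{base}, and at least two further
vertices, its \emph{apexes}. Each apex is adjacent to both ends of the base, and
there are no other edges.

\begin{lem}\label{lem:blocks}
A graph is bowtie-free if and only if its vertices can be partitioned into
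\emph{blocks}, each inducing $K_1$, $K_3$, $K_4$ or a chimney, so that every
triangle lies within a block.
\end{lem}

\begin{proof}
In each of the listed graphs any two triangles share an edge, so the condition
is sufficient.

Conversely, in a bowtie-free graph two triangles that meet have at least two
common vertices. Hence two triangles meeting a third one meet each other, and
meeting is an equivalence relation on triangles. As blocks take the vertex sets
of its classes, and the remaining vertices as singletons. Consider a class
containing distinct triangles $abc$ and $abd$. If all its triangles contain
$ab$, the block induces a chimney, since an edge between two apexes would form
with $a$ a triangle omitting $b$. Otherwise the class contains a triangle
omitting $a$ or $b$. This must be $bcd$ or $acd$, so $abcd$ is a $K_4$. A
triangle with just one or two vertices in this $K_4$ would meet some triangle of
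the $K_4$ in exactly one vertex. So the block is $\{a,b,c,d\}$.
\end{proof}

An edge is of \emph{type $0$} if it lies in a triangle, that is, within a block.
The other edges are of \emph{type $1$}. The blocks are the components of the
graph formed by the edges of type~$0$, so the partition is unique.

\begin{defn}[Good graphs and centres]
A graph in $\B$ is \emph{good} if each of its blocks is a chimney or a $K_4$.
The \emph{centre} of a chimney is its base, and the centre of a $K_4$ is the
whole $K_4$. We write $c(v)$ for the vertex set of the centre of the block
containing $v$, and call $v$ \emph{central} if $v\in c(v)$.
\end{defn}

\begin{corollary}\label{cor:good}
Each graph in $\B$ is an induced subgraph of a good graph.
\end{corollary}

\begin{proof}
Complete every block $K_1$ or $K_3$ to a $K_4$ by new vertices having no
neighbours outside this $K_4$. All triangles still lie within blocks, so
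Lemma~\ref{lem:blocks} applies.
\end{proof}

\section{The lift of $\B$}\label{sec:lift}

\begin{defn}[Admissible orderings]
A linear ordering of a good graph is \emph{admissible} if it lists first the
centres of the chimneys, one after another, then the copies of $K_4$, one after
another, and finally the apexes, chimney by chimney, in the order of their
centres. An \emph{ordered good graph} is a good graph with an admissible
ordering.
\end{defn}

Put $\cl(v)=\{v\}\cup c(v)$ and $\cl(A)=\bigcup_{v\in A}\cl(v)$.

\begin{defn}[Lifts $L_1$ and $L_2$]
Let $G$ be an ordered good graph. The structure $L_1(G)$ consists of $G$ with
its ordering, two binary relations for the edges of types $0$ and $1$, and six
unary relations called \emph{marks}. The two vertices of each base are marked
$\ell,r$ and the four vertices of each $K_4$ are marked $1,2,3,4$, both in
increasing order. Apexes are unmarked.

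For $u<v$, let $t(u,v)$ be the isomorphism type of the substructure of $L_1(G)$
on $\cl(u)\cup\cl(v)$, rooted at $(u,v)$. The structure $L_2(G)$ is $L_1(G)$
together with the relation $R^t=\{(u,v): u<v,\ t(u,v)=t\}$ for each possible
type~$t$.

The class $\overline\B$ consists of all structures that embed into $L_2(G)$ for
some ordered good graph $G$.
\end{defn}

A type has at most eight vertices, so the language is finite. Every good graph
has an admissible ordering, so by Corollary~\ref{cor:good} the class
$\overline\B$ is a finite lift of $\B$. We need one property of the relations
$R^t$, namely that they let a set remember its centres.

\begin{lem}\label{lem:closure}
Let $G$ be an ordered good graph, $\str A$ the substructure of $L_2(G)$ on a set
$A$, and $f\colon\str A\to L_2(G)$ an embedding. Then $f$ extends to an
embedding into $L_1(G)$ of the substructure of $L_1(G)$ on $\cl(A)$, and the
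extension satisfies $f(c(v))=c(f(v))$ for all $v\in\cl(A)$.
\end{lem}

\begin{proof}
All isomorphisms in this proof are between substructures of $L_1(G)$. For
$v\in A$, the vertices $v$ and $f(v)$ have the same mark or are both unmarked.
So there is a unique isomorphism $f_v\colon\cl(v)\to\cl(f(v))$. It sends $v$ to
$f(v)$ and $c(v)$ onto $c(f(v))$.

For $u<v$ in $A$ we have $t(u,v)=t(f(u),f(v))$. This gives an isomorphism
$g\colon\cl(u)\cup\cl(v)\to\cl(f(u))\cup\cl(f(v))$ with $g(u)=f(u)$ and
$g(v)=f(v)$. The centre of a vertex consists of the marked vertices equal to it
or joined to it by an edge of type $0$. Hence $g$ extends both $f_u$ and $f_v$.
The union of the maps $f_v$ is therefore well defined and is an embedding on
every set of at most two vertices. As all relations are unary or binary, it is
an embedding. The last claim holds because all vertices of $\cl(v)$ have the
centre $c(v)$, and likewise for $f(v)$.
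\end{proof}

\section{Rigid surjections and matrices}\label{sec:matrices}

Write $[N]=\{1,\dots,N\}$. A surjection $h\colon T\to S$ between finite linearly
ordered sets is \emph{rigid} if $\min h^{-1}(s)<\min h^{-1}(s')$ whenever
$s<s'$. A composition of rigid surjections is rigid. We use the
Graham--Rothschild theorem in the following standard form (see, for example,
\cite[Theorem~2.5]{So}).

\begin{thm}[Graham and Rothschild~\cite{GR}]\label{thm:GR}
Let $S$ and $T$ be non-empty finite linearly ordered sets and let $k\ge1$. There
is $N$ such that for every $k$-colouring of the rigid surjections $[N]\to S$
there is a rigid surjection $p\colon[N]\to T$ for which all the maps $h\circ p$,
where $h\colon T\to S$ is a rigid surjection, have the same colour.
\end{thm}

From now on $G$ is an ordered good graph with vertex set $V$.

\begin{defn}[Columns]
For $X\subseteq V$, the set $\Col(X)$ consists of the following functions
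$X\to\{0,1,2\}$:
\begin{enumerate}
\item for each independent set $I\subseteq X$, including the empty set, its
characteristic function $\chi_I$;
\item for each $u\in X$, the function $\nu_u$ which is $2$ at $u$, is $1$ at the
vertices joined to $u$ by an edge of type $1$, and is $0$ elsewhere.
\end{enumerate}
We order $\Col(X)$ by listing first the $\chi_I$, lexicographically, and then
the $\nu_u$, in the order of the vertices $u$.
\end{defn}

An edge of type $1$ lies in no triangle. Consequently,
\begin{equation}\label{eq:indep}
\text{in every column, the vertices with value $1$ form an independent set.}
\end{equation}

\begin{lem}\label{lem:rigid}
Let $f$ be an embedding into $L_1(G)$ of the substructure of $L_1(G)$ on $X$.
Then $f^*(\gamma)=\gamma\circ f$ defines a rigid surjection
$f^*\colon\Col(V)\to\Col(X)$.
\end{lem}

\begin{proof}
The ordered set $\Col(X)$ is defined from the substructure on $X$ alone, so we
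may assume that $f$ is the inclusion and $f^*$ is restriction to $X$. For
$u\in X$ the column $\nu_u$ restricts to $\nu_u$. By~\eqref{eq:indep}, every
other column restricts to some $\chi_I$. Thus $\nu_u\in\Col(X)$ has $\nu_u$ as
its only preimage, and the least preimage of $\chi_I\in\Col(X)$ is its extension
by zeros. These preimages come in the same order as their images.
\end{proof}

\begin{defn}[Matrices]
An \emph{$X$-matrix} of length $N$ is a rigid surjection
$p\colon[N]\to\Col(X)$. Its \emph{row} at $v\in X$ is the word
$p_v\in\{0,1,2\}^N$ given by $p_v(i)=p(i)(v)$.
\end{defn}

\begin{lem}\label{lem:rows}
Let $p$ be a $V$-matrix and let $u,v\in V$.
\begin{enumerate}
\item[(a)] Every row contains a $2$. If $u<v$, then the first $2$ of $p_u$ comes
before the first $2$ of $p_v$. In particular, the rows are distinct.
\item[(b)] The vertices $u,v$ are adjacent if and only if there is no $i$ with
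$p_u(i)=p_v(i)=1$.
\item[(c)] If $uv$ is an edge of type $1$ and $p_u(i)=2$, then $p_v(i)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $p_u(i)=2$ exactly when $p(i)=\nu_u$. This gives (a), since $p$ is a
rigid surjection, and (c), by the definition of $\nu_u$. In (b), if $u,v$ are
adjacent then there is no such $i$ by~\eqref{eq:indep}. If they are not, then
$\chi_{\{u,v\}}$ is a column, and it occurs in $p$.
\end{proof}

\section{Putting it together: the Ramsey graph}\label{sec:final}

Let $p$ be an $X$-matrix, where $X=\cl(X)$. Give each $v\in X$ the name
\[
\hat p(v)=(p_{c(v)},\,p_v),
\]
where $p_{c(v)}$ is the sequence of the two or four rows at the vertices of
$c(v)$, taken in the order of these vertices.

\begin{defn}[The graph $H_N$]
Let $N\ge|\Col(V)|$. The graph $H_N$ has the vertices $\hat p(v)$ and the edges
$\hat p(u)\hat p(v)$, where $p$ ranges over the $V$-matrices of length $N$, $v$
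over the vertices of $G$, and $uv$ over the edges of $G$.
\end{defn}

\begin{lem}\label{lem:witness}
The graph $H_N$ is good. It has an admissible ordering for which $\hat p$ is an
embedding $L_2(G)\to L_2(H_N)$ for every $V$-matrix $p$ of length $N$.
\end{lem}

\begin{proof}
The labels (a), (b), (c) refer to Lemma~\ref{lem:rows}.

\emph{Copies.} By (a), each $\hat p$ is injective. By (b),
\begin{equation}\label{eq:edge}
\text{if $(\sigma,x)$ and $(\tau,y)$ are adjacent, then no $i$ has $x(i)=y(i)=1$.}
\end{equation}
By \eqref{eq:edge} and the other direction of (b), $\hat p$ sends non-edges to
non-edges. So it embeds $G$ as an induced subgraph of $H_N$.

\emph{Blocks.} For each $\sigma$ occurring as a first coordinate, let $W_\sigma$
be the set of vertices of $H_N$ with first coordinate $\sigma$, and put
$Z_\sigma=\{(\sigma,x):x\text{ is a term of }\sigma\}$. By (a), $\hat p(u)$ and
$\hat p(v)$ have the same first coordinate exactly when $u$ and $v$ lie in the
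same block of $G$. So the graph induced on $W_\sigma$ is a union of images of
blocks of $G$, each with its centre mapped onto $Z_\sigma$. If $\sigma$ has four
terms, these images are all the same $K_4$. If $\sigma$ has two terms, they are
chimneys with the common base $Z_\sigma$, and their union is again such a
chimney.

\emph{Triangles.} Suppose that a triangle lies in no single $W_\sigma$. Then we
can list its vertices as $(\sigma,x)$, $(\tau,y)$, $(\rho,z)$ with
$\sigma\ne\tau$ and $\sigma\neq\rho$. Both its edges at $(\sigma,x)$ are images
of edges of type $1$, possibly under different maps $\hat p$. Choose $i$ with
$x(i)=2$. Applying (c) to each of the two edges gives $y(i)=z(i)=1$, contrary
to~\eqref{eq:edge}. By Lemma~\ref{lem:blocks}, $H_N$ is therefore good, with
blocks $W_\sigma$ and centres $Z_\sigma$.

\emph{Ordering.} Order the words containing a $2$ by the position of their first
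$2$, breaking ties arbitrarily. Order the sequences $\sigma$ by length, and then
lexicographically. In $H_N$, put the central vertices before the others, and
within each of these two groups order the vertices $(\sigma,x)$ by $\sigma$ and
then by $x$. This ordering is admissible. By (a), the rows $p_v$ increase with
$v$. The centres of $G$ are intervals, those of size two coming first, so the
sequences $p_{c(v)}$ increase with the centres. Since the ordering of $G$ is
admissible, it follows that $\hat p$ is increasing.

Thus $\hat p$ is an increasing embedding of graphs which maps $c(v)$ onto
$c(\hat p(v))$ for every $v$. It therefore preserves the types of edges, the
marks and the types of pairs, and so it embeds $L_2(G)$ into $L_2(H_N)$.
\end{proof}

Since $\overline\B$ is a finite lift of $\B$, the next theorem contains
Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
For all $\str A,\str B\in\overline\B$ and $k\ge1$ there is
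$\str C\in\overline\B$ such that $\str C\longrightarrow(\str B)^{\str A}_k$.
\end{thm}

\begin{proof}
Enlarging $\str B$, we may assume that $\str B=L_2(G)$ for an ordered good graph
$G$ with vertex set $V$. If $\str B$ contains no copy of $\str A$, take
$\str C=\str B$. Otherwise we may assume that $\str A$ is the substructure of
$\str B$ on a set $A\subseteq V$. Put $X=\cl(A)$, and let $N$ be given by
Theorem~\ref{thm:GR} for $S=\Col(X)$, $T=\Col(V)$ and $k$ colours. By
Lemma~\ref{lem:witness}, the structure $\str C=L_2(H_N)$ belongs to
$\overline\B$.

Let the copies of $\str A$ in $\str C$ be coloured with $k$ colours. Give an
$X$-matrix $q$ of length $N$ the colour of $\hat q(A)$ if this set induces a
copy of $\str A$ in $\str C$, and any colour otherwise. Theorem~\ref{thm:GR}
yields a $V$-matrix $p$ such that all the $X$-matrices $h\circ p$, for rigid
surjections $h\colon\Col(V)\to\Col(X)$, have one colour, say red. By
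Lemma~\ref{lem:witness}, $\hat p(V)$ induces a copy of $\str B$.

Every copy of $\str A$ inside it has the vertex set $\hat p(f(A))$ for some
embedding $f\colon\str A\to\str B$. Extend $f$ to $X$ by
Lemma~\ref{lem:closure}. By Lemma~\ref{lem:rigid}, $q=f^*\circ p$ is a red
$X$-matrix. Its rows are $q_v=p_{f(v)}$. Since $f$ is increasing and
$f(c(v))=c(f(v))$, we get $\hat q(v)=\hat p(f(v))$ for all $v\in X$. Hence the
copy on $\hat p(f(A))=\hat q(A)$ is red.
\end{proof}

\section{Concluding remarks}

The construction gives an explicit bound. If $G$ has $n$ vertices, then $N$ is a
Graham--Rothschild number for two sets of size at most $2^n+n$, and $H_N$ has at
most $3^{3N}+4\cdot3^{4N}$ vertices.

The amalgamation property of $\overline\B$, which~\cite{HN18} establishes on the
way to the main theorem, was not used. It can now be deduced. The disjoint union
of two ordered good graphs has an admissible ordering extending both given ones,
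so $\overline\B$ has the joint embedding property. A Ramsey class with joint
embedding has amalgamation, by an observation of Ne\v set\v ril (see~\cite{HK}).

The lift property of $\overline\B$ is a separate result
\cite[Theorem~8.1]{HN18}, and we have not reproved it here.

\end{document}
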